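\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\corr}{corr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Empirical Content of Bayesian Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A Bayesian learner regards her signals as i.i.d.\ given an unknown parameter and updates a possibly misspecified prior by Bayes' rule. This paper determines which updating rules she can display, over an infinite horizon, when an analyst elicits her beliefs about one component of the parameter. With atomless signals, a rule is consistent with Bayesian learning if and only if it is independent of the order of signals and each single update is consistent with Bayes' rule. With finitely many signals, a rule can be matched to any precision at all histories if and only if it is order independent and stable: fair random revisions of a sample change beliefs a number of times that is at most linear in the sample size. The paper also gives two tests that use only beliefs and remain valid under misspecification.
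\end{abstract}

\section{Introduction}

Economists explain biased beliefs in two ways. Either people do not follow Bayes' rule, or they follow it using a wrong model. Can data on beliefs tell these explanations apart? \citet{Molavi21} shows that, for a single update, they hardly can. Any change in beliefs is Bayesian under some subjective model, as long as the mean posterior is bounded by a multiple of the prior.

The standard theory of misspecified learning assumes much more than Bayes' rule, however. In \citet{Berk}, \citet{EP}, and the literature that follows them, the agent believes that she faces the same environment in every period. She does not know a parameter, and she regards her observations as independent draws given that parameter. One prior must then account for all of her updates, and rationalizing each update separately does not produce such a prior. I call this theory \emph{Bayesian learning}. Its implications are easy to describe if the analyst elicits beliefs about the entire parameter. But an analyst rarely knows what the entire parameter is. A forecaster who is asked about trend growth may also be learning about the reliability of her data, or about things that the analyst has never considered.

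This paper characterizes the updating rules that are consistent with Bayesian learning when part of the parameter is hidden. The horizon is infinite, and the elicited state belongs to an arbitrary Polish space. One restriction is immediate: beliefs cannot depend on the order in which signals arrive. The question is what else is implied. The answer depends on the signals.

When the distribution of signals is atomless, order independence is all that Bayesian learning adds to Bayes' rule (Theorem~\ref{thm:atomless}). An agent who centers her normal beliefs on the sample median, and shrinks their variance at any rate she likes, is exactly a Bayesian learner. The result is an analogue of de Finetti's theorem in which symmetry is imposed only on posteriors, and no joint distribution of signals is given.

When signals take finitely many values, there is one further restriction (Theorem~\ref{thm:finite}). Suppose that a sample is revised repeatedly, by adding and deleting observations at random in a way that preserves its expected composition. Call a rule \emph{stable} if the expected number of resulting belief changes of any given size is at most proportional to the size of the sample. A rule can be matched by Bayesian learners to any precision, uniformly over all histories, if and only if it is order independent and stable. Stability concerns large samples. Over a fixed horizon, every order-independent rule with full-support beliefs on a finite state space can be matched exactly (Proposition~\ref{prop:horizon}).

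Like Molavi's theorem, these results let the agent expect events that never happen. Theorem~\ref{thm:regular} shows that, with atomless signals and finitely many states, forbidding this changes little. Every order-independent rule is then approximated by a learner whose hypotheses each have a bounded likelihood ratio with the truth, and who forecasts any given finite list of signal events correctly. Finally, Theorem~\ref{thm:tests} shows that Bayesian learning has implications for an analyst who sees no signals at all. In particular, with finitely many signals, expected squared belief movement over $T$ periods is $O(\sqrt T)$ under every prior, and this order is attained.

The closest work is \citet{Molavi21,Molavi25}, whose one-period condition is related to the superconditioning criterion of \citet{DZ}. \citet{SY} prove an ``anything goes'' theorem for subjects with unrestricted conjectures about an experiment and derive testable implications when conjectures are restricted. \citet{BH} determine when an updating rule and a forecast of future beliefs are represented by a misspecified model. To my knowledge, the case of conditionally i.i.d.\ signals with a partly hidden parameter has not been characterized. \citet{Cripps} studies rules that are insensitive to how signals are grouped, taking the current belief to summarize the past. Here beliefs may depend on the whole history. \citet{FLR} characterize exchangeability in terms of the predictive distributions of signals, which my analyst does not observe. \citet{AR} test Bayesianism through belief movement, under the assumption that the agent's model is correct.

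The results also bear on the inconsistency of nonparametric Bayes procedures. \citet{DF} and \citet{BSW} construct particular priors whose posteriors misbehave. Theorems~\ref{thm:atomless} and~\ref{thm:regular} describe everything that a marginal posterior can do. The mathematical ideas borrowed from other fields are credited where they are used.

\section{Setup}

This section describes the analyst's data and the theory that he wishes to test.

\subsection{The Environment}

The state $x$ belongs to a Polish space $X$, and signals belong to a Polish space $S$. In each period $t=1,2,\dots$, an agent observes a signal $s_t$. Signals are in fact i.i.d.\ with distribution $\PP\in\Delta(S)$. After the history $h=(s_1,\dots,s_t)$, the agent reports a belief $\varphi(h)\in\Delta(X)$. The measurable mapping $\varphi$ is her \emph{updating rule}, and its value at the empty history is her prior. As in \citet{Molavi21}, the analyst knows $\PP$ and $\varphi$, for instance because he follows a large population of identical agents. He does not observe what the agent expects about future signals.

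I write $\PP^t$ for the $t$-fold product of $\PP$, $\|\mu-\mu'\|=\sup_D|\mu(D)-\mu'(D)|$ for the total variation distance, and $\KL$ for relative entropy. Pinsker's inequality states that $2\|\mu-\mu'\|^2\le\KL(\mu\,\|\,\mu')$. Inequalities between measures hold set by set. Two measures are \emph{mutually uniformly absolutely continuous} if each is bounded by a multiple of the other. Throughout, $\NN=\{0,1,\dots\}$ and $0^0=1$.

\subsection{Bayesian Learning}

A \emph{hypothesis} is a signal distribution $\theta\in\Delta(S)$. A \emph{learning model} is a prior $\pi\in\Delta(X\times\Delta(S))$. An agent with this model believes that $(x,\theta)$ is drawn once from $\pi$ and that signals are then i.i.d.\ according to $\theta$. Every model with signals that are i.i.d.\ given a parameter can be written this way.

\begin{definition}\label{def:consistent}
The rule $\varphi$ is \emph{consistent with Bayesianism} if there is a subjective distribution $\QQ\in\Delta(X\times S^\infty)$ such that, for every $t\ge0$,
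\begin{itemize}
\item[(a)] $\PP^t$ is absolutely continuous with respect to the $\QQ$-distribution of $(s_1,\dots,s_t)$;
\item[(b)] the regular conditional probability $\QQ(x\in\cdot\mid h)$ equals $\varphi(h)$ for $\PP^t$-almost every $h$.
\end{itemize}
It is \emph{consistent with Bayesian learning} if $\QQ$ can be chosen to be generated by a learning model.
\end{definition}

The next two properties refer only to the analyst's data.

\begin{definition}
The rule $\varphi$ is \emph{order independent} if $\varphi(\sigma h)=\varphi(h)$ for every $t$, every permutation $\sigma$ of the $t$ signals, and $\PP^t$-almost every $h$.
\end{definition}

\begin{definition}
The rule $\varphi$ satisfies the \emph{grain condition} if there is a measurable function $u$ from nonempty histories to $(0,1]$ such that, for every $t\ge0$ and $\PP^t$-almost every $h$,
\begin{equation}\label{eq:grain}
\int_S u(h,s)\,\varphi(h,s)\,\PP(ds)\le\varphi(h).
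\end{equation}
\end{definition}

When $u(h,s)$ does not depend on $s$, inequality \eqref{eq:grain} is the one-period condition of \citet{Molavi21} at history $h$. Dependence on $s$ is allowed because Definition~\ref{def:consistent}(a) asks for ordinary rather than uniform absolute continuity. The name follows \citet{Molavi25}, who gives a variant based on partitions.

\section{The Empirical Content of Bayesian Learning}

\subsection{Atomless Signals}

The first main result is an exact characterization.

\begin{theorem}\label{thm:atomless}
Suppose $\PP$ is atomless. The following are equivalent:
\begin{itemize}
\item[A.] $\varphi$ is consistent with Bayesian learning.
\item[B.] $\varphi$ is order independent and consistent with Bayesianism.
\item[C.] $\varphi$ is order independent and satisfies the grain condition.
\end{itemize}
\end{theorem}

\begin{proof}[Proof that C implies A]
The hypotheses will be uniform distributions on finite lists of signals. The true signals never repeat, so at date $t$ the agent has discarded all lists of length less than $t$. Lists of length $t$ are used to produce the belief required at that date. Longer lists also affect this belief, so the weights must solve an infinite linear system. The task is to find a nonnegative solution.

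I first make the weights in \eqref{eq:grain} symmetric. Let
\[
v(s_1,\dots,s_t)=\prod_{i=1}^t u(s_1,\dots,s_i),\qquad w(h)=\min_\sigma v(\sigma h)>0,
\]
with $v=w=1$ at the empty history. For every permutation $\sigma$ of $h$, we have $w(h,s)\le v(\sigma h)u(\sigma h,s)$. Apply \eqref{eq:grain} at $\sigma h$, use order independence, and minimize over $\sigma$. This gives
\begin{equation}\label{eq:super}
\int_S w(h,s)\varphi(h,s)\,\PP(ds)\le w(h)\varphi(h)
\end{equation}
for almost every $h$. Define measures on $X\times S^t$ by
\[
R_t(dx,dh)=a_t\,w(h)\,\varphi(h)(dx)\,\PP^t(dh),\qquad a_t=\frac{8^{-t}}{t!}.
\]
Each $R_t$ is symmetric in the signals. For a measure $M$ on $X\times S^m$ and $t\le m$, let $M|_t$ be its marginal on the state and the first $t$ signals. Iterating \eqref{eq:super} gives $R_m|_t\le(a_m/a_t)R_t$.

I next solve the linear system. For $m\ge t$, let $b_{tm}=m^{m-t}/(m-t)!$. For a sequence $M=(M_t)_{t\ge0}$ of measures on the spaces $X\times S^t$, define
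\[
(LM)_t=\sum_{m>t}b_{tm}\,M_m|_t .
\]
Write $d=m-t$. The ratio $m!/t!$ is the product of the $d$ largest factors of $m!$, so it is at least $(m!)^{d/m}\ge(m/e)^d$. Therefore
\[
\sum_{m>t}b_{tm}\frac{a_m}{a_t}\le\sum_{d\ge1}\frac{(e/8)^d}{d!}=e^{e/8}-1<\frac12 .
\]
It follows that $LR\le R/2$. Since $L$ is linear and preserves order, $L^jR\le2^{-j}R$ for all $j$. Hence
\[
U=\sum_{j\ge0}L^{2j}(R-LR)
\]
is a sequence of finite, nonnegative, symmetric measures. Moreover, $U+LU=\sum_{j\ge0}(L^{2j}R-L^{2j+2}R)=R$. Because $b_{tt}=1$, this says that
\begin{equation}\label{eq:system}
\sum_{m\ge t}b_{tm}\,U_m|_t=R_t\qquad\text{for all }t\ge0 .
\end{equation}

Now define the learning model. For $m\ge1$, let $\pi^m$ be the image of $(m^m/m!)\,U_m$ under
\[
(x,y_1,\dots,y_m)\mapsto\Big(x,\ \frac1m\sum_{i=1}^m\delta_{y_i}\Big).
\]
Fix any point $\ominus\in S$, and let $\pi^0$ pair the measure $U_0$ on $X$ with the hypothesis $\delta_\ominus$. Set $\pi=\sum_{m\ge0}\pi^m$. By \eqref{eq:system} with $t=0$, the $X$-marginal of $\pi$ is $R_0$, which is the agent's prior. In particular, $\pi$ is a probability measure.

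It remains to compute the posteriors. Fix $t\ge1$, and let $O_t$ be the set of histories in which some signal equals $\ominus$ or two signals coincide. Since $\PP$ is atomless, $\PP^t(O_t)=0$. The components $\pi^m$ with $m<t$ generate only histories in $O_t$. Under $\pi^m$ with $m\ge t$, the signals are $y_{i_1},\dots,y_{i_t}$ for independent indices that are uniform on $\{1,\dots,m\}$. If two indices coincide, the history lies in $O_t$. By the symmetry of $U_m$, the draws with distinct indices contribute
\[
\frac{m^m}{m!}\cdot\frac{m!}{(m-t)!\,m^t}\;U_m|_t=b_{tm}\,U_m|_t
\]
to the joint distribution of the state and the history. By \eqref{eq:system}, this joint distribution is therefore $R_t$ plus a measure carried by $X\times O_t$. Condition (a) of Definition~\ref{def:consistent} holds because $a_tw>0$. Condition (b) holds because the conditional distribution of $x$ given $h$ under $R_t$ is $\varphi(h)$.
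\end{proof}

\begin{proof}[Proof that A implies B and B implies C]
Under a learning model, the distribution of $(x,s_1,\dots,s_t)$ is symmetric in the signals. Hence $\QQ(x\in\cdot\mid h)=\QQ(x\in\cdot\mid\sigma h)$ for $\QQ$-almost every $h$. By condition (a), the equality also holds $\PP^t$-almost everywhere. Thus A implies B.

Suppose now that $\QQ$ satisfies Definition~\ref{def:consistent}. Decompose the $\QQ$-distribution of the first $t$ signals into a part with density $w_t$ with respect to $\PP^t$ and a part carried by a $\PP^t$-null set $O_t$. By condition (a), we may take $0<w_t<\infty$. For measurable $D\subseteq X$ and $E\subseteq S^t\setminus O_t$, condition (b) gives
\[
\int_E w_t(h)\varphi(h)(D)\,\PP^t(dh)=\QQ(x\in D,\,h\in E)\ge\int_E\int_S w_{t+1}(h,s)\varphi(h,s)(D)\,\PP(ds)\,\PP^t(dh).
\]
So, for almost every $h$, the integrands are ordered for all $D$ in a countable generating algebra. By the monotone class theorem, they are then ordered for all $D$. This is \eqref{eq:grain} with $u(h,s)=\min\{1,w_{t+1}(h,s)/w_t(h)\}$.
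\end{proof}

The use of null events to absorb unwanted probability comes from \citet{Molavi21}. The inversion in \eqref{eq:system} is analogous to the recovery of a point process from its correlation functions \citep{Lenard}. If $u$ depends only on the date, then so does $w$. In that case $\PP^t$ is bounded by a multiple of the subjective distribution of histories, so the construction also meets Molavi's uniform version of condition (a).

\subsection{Finitely Many Signals}\label{sec:finite}

Now let $S=\{1,\dots,k,\ominus\}$, where signal $j$ has true probability $p_j>0$ and $\ominus$ has true probability zero. The signal $\ominus$ stands for anything that the agent considers possible but never sees, such as an announcement that the experiment is over. A history is henceforth a finite sequence in $\{1,\dots,k\}$.

The \emph{sample} $n\in\NN^k$ of a history records how often each signal has occurred. Its size is $|n|=\sum_jn_j$, and its support is $\supp n=\{j:n_j>0\}$. I use the same notation on $\RR^k_+$, write $e_j$ for the unit vectors, and let $\one=(1,\dots,1)$. An order-independent rule is a family of beliefs $(\mu_n)_{n\in\NN^k}$.

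A hypothesis is a vector $\theta\in\RR_+^k$ with $\sum_j\theta_j\le1$, the remaining probability being assigned to $\ominus$. A learning model $\pi$ gives each history with sample $n$ the probability
\[
Z(n)=\int\theta^n\,d\pi,\qquad\text{where }\theta^n=\prod_j\theta_j^{n_j}.
\]
Call $\pi$ \emph{admissible} if $Z(n)>0$ for all $n$, as condition (a) requires. Its posterior is $d\pi_n=\theta^n\,d\pi/Z(n)$, and $\mu_n^\pi$ denotes the $X$-marginal of $\pi_n$. Since $\theta^n\ge(\theta^{\one})^{|n|}$, Jensen's inequality gives
\begin{equation}\label{eq:kappa}
e^{-\kappa|n|}\le Z(n)\le1,\qquad\text{where }\kappa=-\log Z(\one).
\end{equation}

In this environment, exact consistency is not robust to measurement error. Changing a consistent rule at a single sample $n\ge\one$, by however little, makes it inconsistent.\footnote{Suppose the posteriors of $\pi$ and $\pi'$ agree at all but finitely many samples. For an event $D$, the sequences $Z(n)Z'(n)\mu^\pi_n(D)$ and $Z(n)Z'(n)\mu_n^{\pi'}(D)$ are the moments of two finite measures on $[0,1]^k$, obtained by multiplying $\theta$ and $\theta'$ coordinatewise. These moments agree for all $n\ge T\one$, for some $T$. By the Weierstrass theorem, the measures agree on $(0,1]^k$. So the moments agree for all $n\ge\one$.} I therefore characterize the rules that no analyst with finite precision can reject, even if he observes all histories.

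\begin{definition}
The rule $\varphi$ is \emph{approximately consistent with Bayesian learning} if, for every $\eps>0$, there is an admissible $\pi$ such that $\|\varphi(h)-\mu^\pi_n\|\le\eps$ for every history $h$, where $n$ is the sample of $h$.
\end{definition}

A \emph{fair revision} of the sample $n$ is a martingale $N_0=n,N_1,\dots,N_I$ of finite length that takes finitely many values in $\NN^k$. Each step may add or delete observations, provided that the expected count of every signal is unchanged. The agent need not experience these revisions. They are a way for the analyst to compare her beliefs at different samples. Let
\[
V_\eps(n)=\sup\ \EE\sum_{i=1}^I\ind\big\{\|\mu_{N_i}-\mu_{N_{i-1}}\|>\eps\big\},
\]
where the supremum is over fair revisions of $n$ of all lengths.

\begin{definition}
An order-independent rule is \emph{stable} if, for every $\eps>0$, there is a constant $C_\eps$ such that $V_\eps(n)\le C_\eps|n|$ for all $n$.
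\end{definition}

\begin{theorem}\label{thm:finite}
With finitely many signals, the following are equivalent:
\begin{itemize}
\item[A.] $\varphi$ is approximately consistent with Bayesian learning.
\item[B.] $\varphi$ is order independent and stable.
\item[C.] $\varphi$ is order independent and, for every $\eps>0$, there are a constant $C$ and a convex function $H:\RR_+^k\to\RR$ such that $|H(z)|\le C(1+|z|)$ for all $z$ and
\begin{equation}\label{eq:convex}
\|\mu_n-\mu_m\|\le\eps+H(n)+H(m)-2H\Big(\frac{n+m}2\Big)\qquad\text{for all }n,m\in\NN^k .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}[Proof that C implies A]
The prior is built from the convex conjugate of $H$. After any sample, a hypothesis drawn from the posterior will identify that sample well enough to determine the required belief. The error must be bounded uniformly over samples of all sizes.

Fix $\eps>0$ and the corresponding $H$. Add the convex function $-\sqrt{|z|}$ to $H$, and enlarge $C$. Write $J(n,m)=H(n)+H(m)-2H((n+m)/2)$ for the new $H$. Then
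\begin{equation}\label{eq:J}
\|\mu_n-\mu_m\|\le\eps+J(n,m),\qquad J(0,n)\ge(\sqrt2-1)\sqrt{|n|}.
\end{equation}
In Steps 1 and 2, fix a nonempty set $F\subseteq\{1,\dots,k\}$, work in $\RR^F$, and let $\mathcal N_F$ be the set of samples whose support is exactly $F$.

\medskip\noindent\emph{Step 1: a uniform concentration bound.} For $y\in\RR^F$ and $n\in\NN^F$, let
\[
H^*(y)=\sup_{z\in\RR_+^F}\{z\cdot y-H(z)\},\qquad G_n(y)=H(n)+H^*(y)-n\cdot y\in[0,\infty].
\]
These functions are convex and lower semicontinuous. Taking $z=(n+m)/2$ shows that
\begin{equation}\label{eq:GG}
G_n(y)+G_m(y)\ge J(n,m).
\end{equation}
Let $n\in\mathcal N_F$ and $K_n=\{y:G_n(y)\le\eps\}$. The point $n$ is interior to $\RR^F_+$, so $H$ has a subgradient $y^n$ there, and $G_n(y^n)=0$. Since $H^*$ is nondecreasing, $G_n(y^n-v)\le n\cdot v$ for $v\ge0$. Thus $K_n$ has positive volume. Taking $z$ to be a large multiple of $e_j$, and then $z=n-e_j$, shows that for each $j\in F$,
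\[
G_n(y)<\infty\ \Longrightarrow\ y_j\le C,\qquad\text{and}\qquad G_n(y)\ge-y_j-2C(1+|n|).
\]
Consequently, $e^{-\lambda G_n}$ is integrable for every $\lambda>0$, and the volume of $K_n$ is bounded by a fixed polynomial in $|n|$.

Convexity gives $G_n((y+y^n)/2)\le G_n(y)/2$. By a change of variables, $\int e^{-\lambda G_n/2}\le2^k\int e^{-\lambda G_n}$. Choose $\lambda>0$ such that $2^ke^{-\lambda\eps/2}\le\eps$. Then, for every $n\in\mathcal N_F$,
\begin{equation}\label{eq:conc}
\int_{K_n^c}e^{-\lambda G_n}\,dy\le e^{-\lambda\eps/2}\int e^{-\lambda G_n/2}\,dy\le\eps\int e^{-\lambda G_n}\,dy .
\end{equation}

\medskip\noindent\emph{Step 2: a model for the samples in $\mathcal N_F$.} Let $K=\bigcup_{n\in\mathcal N_F}K_n$. By \eqref{eq:J} and \eqref{eq:GG}, every $y\in K_n$ satisfies
\[
H^*(y)=G_0(y)-H(0)\ge(\sqrt2-1)\sqrt{|n|}-\eps-C .
\]
Together with the volume bounds, this shows that $0<\int_Ke^{-\lambda H^*}dy<\infty$. Enumerate $\mathcal N_F$, and for $y\in K$ let $r(y)$ be the first sample $r$ with $y\in K_r$.

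Define a learning model $\pi^F$ as follows. Draw $y\in K$ with density proportional to $e^{-\lambda H^*(y)}$. Draw $x$ from $\mu_{r(y)}$. Set $\theta_j=e^{\lambda(y_j-C)}/k$ for $j\in F$ and $\theta_j=0$ otherwise. This is a hypothesis because $y_j\le C$ on $K$.

After a sample $n\in\mathcal N_F$, the posterior density of $y$ is proportional to $e^{-\lambda G_n(y)}$ on $K$. Since $K\supseteq K_n$, inequality \eqref{eq:conc} shows that $K_n$ has posterior probability at least $1-\eps$. For $y\in K_n$, \eqref{eq:J} and \eqref{eq:GG} give $\|\mu_{r(y)}-\mu_n\|\le3\eps$. The posterior about $x$ is therefore within $4\eps$ of $\mu_n$.

\medskip\noindent\emph{Step 3: combining the models.} Let $\pi^\emptyset$ pair the prior $\mu_0$ with the hypothesis $\theta=0$. Let $Z_F(n)=\int\theta^n\,d\pi^F$. This is zero unless $\supp n\subseteq F$. By the argument for \eqref{eq:kappa}, there is $c\in(0,1]$ such that $Z_F(n)\ge c^{|n|}$ whenever $\supp n=F$.

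Choose $0<\eta\le\min\{c,2^{-k}\eps\}$. In each $\pi^F$, replace every hypothesis $\theta$ by $\eta^{\#F}\theta$, where $\#F$ is the cardinality of $F$. This leaves its posteriors about $x$ unchanged. Let $\pi$ be the mixture of the resulting models with weights proportional to $\eta^{\#F}$.

After a sample $n$ with support $F$, the posterior weight of component $F'$ is proportional to $\eta^{\#F'(1+|n|)}Z_{F'}(n)$. It is positive for $F'=F$ and zero unless $F'\supseteq F$. The total weight of the components other than $F$, relative to that of $F$, is thus at most
\[
2^k\eta^{1+|n|}c^{-|n|}\le\eps .
\]
Hence $\pi$ is admissible and $\|\mu^\pi_n-\mu_n\|\le5\eps$ for every $n$.
\end{proof}

\begin{proof}[Proof that A implies B]
A uniform limit of order-independent rules is order independent. To prove stability, let $\pi$ be admissible. If $\supp m\subseteq\supp n$, then
\[
\KL(\pi_n\,\|\,\pi_m)=\log Z(m)-\log Z(n)-\sum_{j\in\supp n}(m_j-n_j)\int\log\theta_j\,d\pi_n .
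\]
The integrals are finite because $\theta_j\log\theta_j$ is bounded. In a fair revision, a count that reaches zero stays there, so the identity applies to each step. The last term has conditional mean zero, and the others telescope. Passing to $X$-marginals cannot increase relative entropy. Pinsker's inequality and \eqref{eq:kappa} now give, for every fair revision of $n$,
\begin{equation}\label{eq:budget}
2\,\EE\sum_{i=1}^I\|\mu^\pi_{N_i}-\mu^\pi_{N_{i-1}}\|^2\le\EE\log Z(N_I)-\log Z(n)\le-\log Z(n)\le\kappa|n| .
\end{equation}
Choose $\pi$ to match the rule within $\eps/4$. Whenever the rule moves by more than $\eps$, the posterior of $\pi$ moves by more than $\eps/2$. Therefore $V_\eps(n)\le2\kappa|n|/\eps^2$.
\end{proof}

\begin{proof}[Proof that B implies C]
Fix $\eps>0$. Write $V=V_\eps$ and $d(r,m)=\ind\{\|\mu_r-\mu_m\|>\eps\}$. A fair revision of $r$ can begin with any finitely valued random sample $M$ with mean $r$, and then continue with a nearly optimal revision of $M$. Hence
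\begin{equation}\label{eq:bellman}
V(r)\ge\EE\,[d(r,M)+V(M)] .
\end{equation}
Fix $r$, and let $F=\supp r$. For $z\in\RR_+^F$, let $f(z)$ be the infimum of $\EE[-V(M)-d(r,M)]$ over finitely valued random samples $M$ with mean $z$. Then $f$ is convex, $-C_\eps|z|-1\le f(z)\le0$, and $f(r)=-V(r)$ by \eqref{eq:bellman}. Since $r$ is interior to $\RR_+^F$, the function $f$ has a supporting affine function $\ell_r$ at $r$. (For $r=0$, let $\ell_0(0)=0$.) It satisfies
\begin{equation}\label{eq:support}
\ell_r\le0\ \text{ on }\RR^F_+,\qquad\ell_r(r)=-V(r),\qquad\ell_r(m)\le-V(m)-d(r,m)\ \text{ for }m\in\NN^F .
\end{equation}
Define
\[
H(z)=\sup\{\ell_r(z):r\in\NN^k,\ \supp z\subseteq\supp r\}.
\]
If $z$ is a proper convex combination of $z'$ and $z''$, then every $r$ allowed in the supremum at $z$ is also allowed at $z'$ and $z''$. So $H$ is convex. It has at most linear growth because $\ell_{\one}\le H\le0$. Also, $H(n)\ge\ell_n(n)=-V(n)$.

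Let $z=(n+m)/2$. For every $r$ allowed at $z$, \eqref{eq:support} gives
\[
H(n)+H(m)-2\ell_r(z)\ge-V(n)-\ell_r(n)-V(m)-\ell_r(m)\ge d(r,n)+d(r,m).
\]
If $\|\mu_n-\mu_m\|>2\eps$, the right side is at least one for every $r$. In that case $H(n)+H(m)-2H(z)\ge1\ge\|\mu_n-\mu_m\|$. Otherwise $H(n)+H(m)-2H(z)\ge0$ suffices. This proves \eqref{eq:convex} with $2\eps$ in place of $\eps$.
\end{proof}

Inequality \eqref{eq:budget} explains the restriction. The belief movement that fair revisions can produce is limited by $-\log Z(n)$, the agent's surprise at the original sample. With finitely many signals, a Bayesian learner's surprise grows at most linearly, however wrong her model is. The theorem says that this limit and order independence exhaust the theory's robust implications. Inequality \eqref{eq:budget} also lets the analyst bound the agent's surprise from below using only her beliefs about $x$.

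The passage from a martingale inequality to a convex function is the method of \citet{Burkholder}; see \citet{KKV} for its use in the study of differences of convex functions. The scaling argument behind \eqref{eq:conc} is standard for log-concave densities.

\subsection{Special Cases}

When $X$ is finite, the grain condition says that, almost surely, a state that has been ruled out remains ruled out. Necessity is clear. For sufficiency, let $u(h,s)$ be the smallest positive probability that $\varphi(h)$ assigns to a state.

\begin{corollary}\label{cor:finiteX}
Suppose $X$ is finite and $\PP$ is atomless. A rule is consistent with Bayesian learning if and only if it is order independent and $\supp\varphi(h,s)\subseteq\supp\varphi(h)$ almost surely at every date.
\end{corollary}

With finitely many signals, stability still accommodates familiar biases. The next corollary covers continuous distortions of Bayesian posteriors, as well as agents who judge by sample proportions and neglect sample size. Let $\hat p_n=n/|n|$, with $\hat p_0$ uniform.

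\begin{corollary}
Suppose there are finitely many states and signals. For every admissible $\pi$ and every continuous $\Psi:\Delta(X)\times\Delta(\{1,\dots,k\})\to\Delta(X)$, the rule $\mu_n=\Psi(\mu^\pi_n,\hat p_n)$ is approximately consistent with Bayesian learning.
\end{corollary}

\begin{proof}
Under a symmetric Dirichlet prior with parameter $\alpha$, the posterior about one additional unobserved draw is $((n_j+\alpha)/(|n|+k\alpha))_j$. This converges to $\hat p_n$ uniformly in $n$ as $\alpha\to0$. So $(\hat p_n)$ and $(\mu^\pi_n)$ are both stable by Theorem~\ref{thm:finite}. By uniform continuity, for each $\eps$ there is $\delta>0$ such that a change in $\mu_n$ of more than $\eps$ requires a change of more than $\delta$ in one of the two arguments. Hence $(\mu_n)$ is stable, and Theorem~\ref{thm:finite} applies.
\end{proof}

The next result shows that an experiment of fixed length cannot reveal a failure of stability unless the analyst bounds the agent's surprise. Its assumption holds whenever $X$ is finite and beliefs have full support.

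\begin{proposition}\label{prop:horizon}
Suppose there are finitely many signals and $\varphi$ is order independent. If the beliefs $\mu_n$ with $|n|\le T$ are mutually uniformly absolutely continuous, then some admissible learning model with finitely many hypotheses satisfies $\mu^\pi_n=\mu_n$ for all $|n|\le T$.
\end{proposition}

\begin{proof}
For each sample $r$ with $|r|\le T$, introduce the hypothesis with coordinates $e^{2\lambda(r_j-T)}/k$, and give it prior weight proportional to $\exp(-\lambda\sum_jr_j^2)$. Its posterior weight $B(n,r)$ after sample $n$ is proportional to $\exp(-\lambda\sum_j(n_j-r_j)^2)$. As $\lambda\to\infty$, the square stochastic matrix $B$ converges to the identity. So does $B^{-1}$, whose rows also sum to one. By mutual uniform absolute continuity, $\nu_r=\sum_nB^{-1}(r,n)\mu_n$ is a probability measure for every $r$ once $\lambda$ is large. Let $x$ have distribution $\nu_r$ under hypothesis $r$. The posterior after $n$ is then $\sum_rB(n,r)\nu_r=\mu_n$.
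\end{proof}

The link between convex functions and sums of exponentials used here also underlies the approximation theorem of \citet{CGP} on compact sets and the description of tropical moment cones by \citet{BRSVY}. Two examples illustrate the results.

\begin{example}
Let $X=S=\RR$, and let $\PP$ be atomless. Suppose the belief at date $t$ is normal with mean $m_t(h)$ and variance $v_t$, where $v_0>v_1>\dots>0$. The ratio of each density to the preceding one is bounded in $x$. So the grain condition holds, with $u$ equal to the reciprocal of the supremum of this ratio. The rule is therefore consistent with Bayesian learning exactly when every $m_t$ is almost surely symmetric. The sample median and the sample maximum both qualify. Diagnostic expectations \citep{BGS} do not. They set $m_t=\bar m_t+\gamma(\bar m_t-\bar m_{t-1})$, where $\gamma>0$ and $\bar m_t$ is the usual normal posterior mean, and so they give extra weight to the last signal.
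\end{example}

\begin{example}
Let $X=\{0,1\}$, and let signals be coin tosses. The agent assigns probability $0.8$ to state $1$ if the number of heads is even and $0.2$ if it is odd. By Proposition~\ref{prop:horizon}, she is exactly a Bayesian learner over any fixed horizon. But start from a sample of $m$ heads, and let the number of heads follow a simple random walk until it reaches $0$ or $2m$. This takes $m^2$ steps on average, and her belief moves by $0.6$ at each step. Thus $V_{1/2}\ge m^2$ at this sample, and the rule is not stable. Indeed, by \eqref{eq:budget}, no Bayesian learner has a uniform error below $0.3$, which is the error of a constant belief of one half. Yet if each toss comes with an independent uniform random number, which the rule ignores, Corollary~\ref{cor:finiteX} rationalizes her beliefs exactly at all dates.
\end{example}

\section{Discussion}

This section examines how the conclusions depend on what the agent may believe and what the analyst may observe.

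\subsection{Assumptions}

The elicited state need not determine the signal distribution, and this is essential. If it did, the log posterior odds between two states would be a sum of terms, one for each signal. Tests of this additivity are joint tests of Bayesian learning and of the assumption that the agent is learning about nothing else.

Signals are exogenous, but Theorem~\ref{thm:finite} also covers an agent who takes one of finitely many actions and then observes one of finitely many outcomes, provided that her rule is specified at all histories. Treat each action--outcome pair as a signal. Dividing all likelihoods by the number of actions turns them into hypotheses without changing any posterior.

Two cases are not characterized here. One is a true signal distribution that is neither atomless nor finitely supported. The other is an agent with finitely many signals who is known to rule out $\ominus$. For her, order independence and stability are necessary but not sufficient, since each belief must also lie in the convex hull of its successors.

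\subsection{A Stricter Notion of Bayesian Learning}

The learner constructed for Theorem~\ref{thm:atomless} expects signals to repeat, although they never do. An analyst might exclude such models by requiring that subjective and true distributions have the same null sets, in the spirit of \citet{SY} and of Theorem~3 in \citet{Molavi21}. He might also check that the agent forecasts certain events correctly. For a single update with finitely many signals, a common support is a substantive restriction. The next result shows that, with atomless signals, both requirements can be met at the cost of an arbitrarily small error.

\begin{theorem}\label{thm:regular}
Suppose $X$ is finite and $\PP$ is atomless. A rule $\varphi$ is order independent if and only if, for every $\eps>0$ and every finite measurable partition $\mathcal C$ of $S$, there is a learning model with countably many hypotheses such that
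\begin{itemize}
\item[(i)] each hypothesis is mutually uniformly absolutely continuous with $\PP$ and agrees with $\PP$ on $\mathcal C$;
\item[(ii)] with true probability at least $1-\eps$, the posterior about $x$ is within $\eps$ of $\varphi(s_1,\dots,s_t)$ at all dates $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
The posterior of a model satisfying (i) is order independent. So (ii) implies that $\|\varphi(h)-\varphi(\sigma h)\|\le2\eps$ with probability at least $1-2\eps$. Letting $\eps\to0$ proves the ``if'' direction.

For the converse, average $\varphi$ over permutations. This changes it only on null sets and makes it symmetric everywhere. Fix $\gamma\in(0,1/2]$ with $4\gamma\,\#X\le\eps$ and an integer $M\ge1/\gamma$. For each index $i=(x,m,l)$ with $x\in X$, $m\in\NN$, and $l\in\{1,\dots,M\}$, let
\[
E_i=\{h\in S^m:\varphi(h)(x)\ge l/M\}.
\]
Discard the indices for which $E_i$ is empty, and choose $\delta_i>0$ with $\sum_i\delta_i\le\gamma$. Apply Lemma~\ref{lem:timer} of the appendix to $E_i$, $\gamma$, and $\delta_i$. It provides a finite family of hypotheses satisfying (i), whose average likelihood ratio at date $t$ I denote by $Z^i_t$.

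Let the learning model select $i=(x,m,l)$ with probability proportional to $\gamma^m/M$, set the state to $x$, and draw the hypothesis uniformly from family $i$. The posterior probability of $x$ at date $t$ is proportional to
\[
W_t(x)=\frac1M\sum_{m,l}\gamma^{m-t}Z_t^{(x,m,l)} .
\]
With probability at least $1-\gamma$, the bound in Lemma~\ref{lem:timer} holds for all $i$ and $t$. On that event, replacing each $Z_t^i$ by its target $z^i_t$ changes $W_t(x)$ by at most $\gamma$. After the replacement, the terms with $m<t$ vanish. The terms with $m=t$ sum to $\varphi(s_1,\dots,s_t)(x)$ rounded down to a multiple of $1/M$. The terms with $m>t$ sum to at most $\gamma/(1-\gamma)\le2\gamma$. Hence
\[
|W_t(x)-\varphi(s_1,\dots,s_t)(x)|\le4\gamma\qquad\text{for all $x$ and $t$.}
\]
After normalizing $W_t$, the total variation error is at most $4\gamma\,\#X\le\eps$.
\end{proof}

Every hypothesis of this learner has finite relative entropy with respect to the truth, in both directions. After every history, she assigns the correct probability to every sequence of cells of $\mathcal C$ that future signals might visit. The bounds in (i) vary across hypotheses, and I do not know whether a common bound is possible.

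\subsection{Tests That Use Only Beliefs}

In survey data, signals are usually unobserved. The analyst then sees only the distribution of the belief process $\beta_t=\varphi(s_1,\dots,s_t)$. Bayesian learning restricts this distribution, even on a finite state space with full-support beliefs, where the one-period condition is vacuous.

\begin{theorem}\label{thm:tests}
Suppose $\varphi$ is consistent with Bayesian learning.
\begin{itemize}
\item[(i)] For any $\PP$, integers $t,r\ge1$, and bounded measurable functions $f,g$ for which the correlation is defined,
\[
|\corr(f(\beta_t),g(\beta_{rt}))|\le1/\sqrt r .
\]
\item[(ii)] With finitely many signals, and with $\kappa$ as in \eqref{eq:kappa}, for every $T\ge1$,
\[
\EE\sum_{t=1}^T\|\beta_t-\beta_{t-1}\|^2\le2\kappa\Big(\sum_jp_j^{-1/2}\Big)\sqrt T .
\]
\end{itemize}
All moments are computed under the true distribution.
\end{theorem}

\begin{proof}
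Part (i) applies a known inequality for symmetric statistics \citep[see][]{DKS}, whose proof is short. Divide the first $rt$ signals into $r$ blocks of length $t$, and apply $f\circ\varphi$ to each block. Once standardized, these $r$ variables are orthonormal. By order independence, they all have the same correlation $\rho$ with $g(\beta_{rt})$. Bessel's inequality gives $r\rho^2\le1$.

For part (ii), let $q_j(n)=Z(n+e_j)/Z(n)=\int\theta_j\,d\pi_n$. By Jensen's inequality,
\begin{equation}\label{eq:step}
0\le\KL(\pi_{n+e_j}\,\|\,\pi_n)=\int\log\frac{\theta_j}{q_j(n)}\,d\pi_{n+e_j}\le\log q_j(n+e_j)-\log q_j(n).
\end{equation}
In particular, $q_j$ is nondecreasing in $n_j$, so $q_j(n)^{n_j+1}\ge Z(n+e_j)/Z(n-n_je_j)$. By \eqref{eq:kappa},
\[
0\le-\log q_j(n)\le\kappa\,\frac{|n|+1}{n_j+1}.
\]
Let $N_t$ now be the sample at date $t$. Its coordinate $N_{tj}$ is binomial, so
\[
\EE\frac1{(N_{tj}+1)^2}\le\EE\frac2{(N_{tj}+1)(N_{tj}+2)}\le\frac2{p_j^2(t+1)(t+2)} .
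\]
It follows that $\EE(\log q_j(N_t))^2\le2\kappa^2/p_j^2$.

Let $c_t=\sum_jp_j\,\EE\log q_j(N_t)\le0$, and note that $c_0\ge-\kappa$. The event $s_t=j$ has probability $p_j$ given $N_{t-1}$ and probability $N_{tj}/t$ given $N_t$. So \eqref{eq:step} and the Cauchy--Schwarz inequality yield
\begin{align*}
\EE\KL(\pi_{N_t}\,\|\,\pi_{N_{t-1}})
&\le c_t-c_{t-1}+\sum_j\EE\Big[\Big(\frac{N_{tj}}t-p_j\Big)\log q_j(N_t)\Big]\\
&\le c_t-c_{t-1}+\kappa\sqrt{2/t}\,\sum_jp_j^{-1/2}.
\end{align*}
The sum over $t\le T$ is at most $\kappa+2\kappa\sqrt{2T}\sum_jp_j^{-1/2}\le4\kappa\sqrt T\sum_jp_j^{-1/2}$. Passing to $X$-marginals and applying Pinsker's inequality completes the proof.
\end{proof}

Part (i) has no free parameters and can be tested after two signals. In a population of identical agents, the correlation between first and second posteriors cannot exceed $1/\sqrt2$. This rejects, for example, an agent who forms a first impression and never revises it.

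Part (ii) restricts the growth rate of belief movement, and the rate cannot be improved. Consider the example of \citet{Berk}: a coin is fair, but the agent thinks that its probability of heads is equally likely to be $1/3$ or $2/3$. Whenever heads and tails are tied, the next toss moves her belief by $1/6$. The expected number of ties before date $T$ is of order $\sqrt T$.

With two states and finitely many signals, expected squared movement therefore separates three theories. It is bounded for a Bayesian with a correct model \citep{AR}. It can grow like $\sqrt T$, but no faster, for a misspecified Bayesian learner. And it can grow linearly for a non-Bayesian. Under base-rate neglect, for instance, log odds follow $y_t=\alpha y_{t-1}\pm1$ with $\alpha\in(0,1)$, the sign being set by a coin toss. Log odds stay bounded, so the two possible next beliefs are always at least a fixed distance apart, and movement grows linearly. No Bayesian learner with finitely many i.i.d.\ signals produces such a belief process, whatever those signals are.

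\appendix
\section*{Technical Appendix}

The lemma below constructs a family of hypotheses that fits the data as well as the truth before date $m$, survives at date $m$ only on a prescribed event, and is discredited afterward. Its parity checks are borrowed from secret sharing for general access structures \citep{ISN,BL}. Families of densities that concentrate on small cells also appear in \citet{BSW}.

\begin{lemma}\label{lem:timer}
Suppose $\PP$ is atomless. Let $\mathcal C$ be a finite measurable partition of $S$, let $m\ge0$, let $E\subseteq S^m$ be nonempty, measurable, and symmetric, and let $\gamma,\delta\in(0,1)$. Define
\[
z_t=\begin{cases}1&\text{if }t<m,\\ \ind\{(s_1,\dots,s_m)\in E\}&\text{if }t=m,\\ 0&\text{if }t>m.\end{cases}
\]
There is a finite family of probability densities with respect to $\PP$, each bounded above and away from zero and each giving the cells of $\mathcal C$ their true probabilities, with the following property. If $Z_t$ is the average of $\prod_{i\le t}f(s_i)$ over the densities $f$ in the family, then with true probability at least $1-\delta$,
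\[
|Z_t-z_t|\le\delta\gamma^t\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Take a sequence of successively finer finite partitions that refine $\mathcal C$ and generate the Borel sets, and ignore null cells. Along this sequence, the probability that two signals share a cell tends to zero. By martingale convergence, the conditional probability of $E$ given the cells of $s_1,\dots,s_m$ tends to the indicator of $E$. It is symmetric in those cells. Let $\mathcal A$ consist of the $m$-element sets of cells for which it exceeds one half. For a sufficiently fine partition, the following two statements hold together with probability at least $1-\delta/2$:
\begin{itemize}
\item[(1)] the signals $s_1,\dots,s_{m+1}$ lie in distinct cells;
\item[(2)] $(s_1,\dots,s_m)\in E$ if and only if the set of their cells belongs to $\mathcal A$.
\end{itemize}
Fix such a partition, and let $c(s)$ be the cell containing $s$. Call a set of cells \emph{forbidden} if it has $m+1$ elements, or if it has $m$ elements and is not in $\mathcal A$. Let $\mathcal B$ be the collection of forbidden sets. It is nonempty. Its members are also nonempty, since $\mathcal A=\{\emptyset\}$ when $m=0$.

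Choose an integer $q\ge4/\delta$, and let $\Gamma=(\mathbb Z/q\mathbb Z)^{\mathcal B}$. Since $\PP$ is atomless, each cell can be divided into $\#\Gamma$ pieces of equal probability, labeled by the elements of $\Gamma$. Let $\ell(s)$ be the label of the piece containing $s$. Given their cells, the signals have independent uniform labels. For an assignment $g=(g_c)$ of one label to each cell, define
\[
f_g(s)=\#\Gamma\cdot\ind\{\ell(s)=g_{c(s)}\}.
\]
This is a density that gives every cell its true probability. Let $\mathcal G$ be the set of assignments satisfying
\begin{equation}\label{eq:parity}
\sum_{c\in B}g_c(B)\equiv0\pmod q\qquad\text{for every }B\in\mathcal B,
\end{equation}
where $g_c(B)$ is coordinate $B$ of $g_c$. Let $Z_t^0$ be the average of $\prod_{i\le t}f_g(s_i)$ over $g\in\mathcal G$.

Different constraints in \eqref{eq:parity} involve different coordinates. So, when $g$ is uniform on $\mathcal G$, the labels of any set of cells that contains no forbidden set are independent and uniform. It follows that $Z^0_t=1$ whenever $s_1,\dots,s_t$ lie in distinct cells that contain no forbidden set.

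Suppose (1) and (2) hold. Let $r=m+1$ if $(s_1,\dots,s_m)\in E$, and let $r=m$ otherwise. By the previous paragraph, $Z^0_t=1$ for $t<r$. The cells of $s_1,\dots,s_r$ form a forbidden set $B$. Unless $\sum_{i\le r}\ell(s_i)(B)\equiv0\pmod q$, no $g\in\mathcal G$ matches the first $r$ labels, and $Z_t^0=0$ for all $t\ge r$. By (2), $r$ and $B$ can be computed from the cells alone, so this exception has probability at most $1/q$. Thus $Z^0_t=z_t$ for all $t$ with probability at least $1-3\delta/4$.

It remains to bound the densities away from zero. For $\eta\in(0,1)$, let $f_g^\eta=(1-\eta)f_g+\eta$. These densities take values in $[\eta,\#\Gamma]$ and still give every cell its true probability. Since $\PP(f_g=0)\ge1/2$, the strong law gives an almost surely finite date $\tau\ge1$ such that, for all $t\ge\tau$, at least $t/3$ of the first $t$ signals satisfy $f_g=0$. For such $t$,
\[
\prod_{i\le t}f_g(s_i)=0\qquad\text{and}\qquad\gamma^{-t}\prod_{i\le t}f^\eta_g(s_i)\le\big(\#\Gamma\,\eta^{1/3}/\gamma\big)^t .
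\]
The finitely many earlier products are continuous in $\eta$. Therefore, almost surely,
\[
\sup_{t\ge0}\ \gamma^{-t}\Big|\prod_{i\le t}f_g^\eta(s_i)-\prod_{i\le t}f_g(s_i)\Big|\longrightarrow0\qquad\text{as }\eta\to0 .
\]
Choose $\eta$ so that, with probability at least $1-\delta/4$, this supremum is at most $\delta$ for all of the finitely many $g\in\mathcal G$. The family $(f^\eta_g)_{g\in\mathcal G}$ has the required properties.
\end{proof}

\end{document}
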